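\documentclass[11pt]{amsart}
\usepackage[british]{babel}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\def\F{\mathcal{F}}
\def\C{\mathcal{C}}
\def\M{\mathfrak{M}}
\def\N{\mathfrak{N}}
\def\sutst{$(\sigma\cup\tau)$-structure}
\def\sigst{$\sigma$-structure}
\newcommand{\att}[1]{\langle #1\rangle}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Inc}{Inc}
\DeclareMathOperator{\Gai}{Gai}
\DeclareMathOperator{\Forbh}{Forb_{h}}

\begin{document}

\title[Ramsey classes with forbidden trees]{A short proof of the Ramsey property of~classes with forbidden trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Foniok proved that the finite structures admitting no homomorphism from
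any member of a set~$\F$ of relational trees form a Ramsey class, once they
are expanded by suitable unary relations and a linear ordering. We give a
short proof, for finite and infinite~$\F$ alike. A structure covered by
correctly expanded $\F$-free substructures is itself correctly expanded and
$\F$-free, and a Ramsey structure covered in this way comes from one
application of the dual Ramsey theorem. Neither the partite construction
nor any Ramsey theorem for relational structures is used.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A Ramsey theorem for a class of structures has the following shape:
\begin{quotation}
\noindent\em
For all $A$, $B$ in the class and every~$r$, the class contains some~$C$
in which each $r$-colouring of the copies of~$A$ is constant within at
least one copy of~$B$.
\end{quotation}
This holds for the class of all ordered structures of a given relational
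signature, by a theorem of Nešetřil and Rödl~\cite{NR77} and of Abramson
and Harrington~\cite{AH}. It can fail as soon as a tree is forbidden.
Consider the ordered digraphs with no directed walk of length two, that is,
those in which no vertex is both the head of an arc and the tail of an arc.
Colour all heads red and all other vertices blue, and no arc will have
endpoints of the same colour.

The remedy is to mark heads and tails with two unary relations, so that a
head and a tail no longer count as copies of the same~$A$. The marks have a
second effect. If every arc of a digraph runs from a vertex marked only
``tail'' to a vertex marked only ``head'', then there is no directed walk
of length two, however the arcs are put together. So any union of copies of
a correctly marked~$B$ avoids the forbidden walk automatically.

Foniok~\cite{Fon} showed that unary marks restore the Ramsey property
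whenever the homomorphic images of a set of relational trees are forbidden.
The purpose of this paper is to show that the second effect is just as
general, and that it gives a short proof of his theorem.

The original proof characterises the marked structures by their one-element
substructures and ``tuple traces''. It then runs a partite construction,
with a partite lemma and a rectification step, on top of the theorem
of~\cite{AH,NR77}. The shortest other route known to us keeps that
characterisation, deduces free amalgamation from it as
in~\cite[Section~4]{Fon}, and quotes the Ramsey theorem for free
amalgamation classes~\cite{NR77,NR83,EHN}. This only moves the partite
construction into the quoted theorem; according to the survey~\cite{HK},
every published proof of that theorem uses it. The general results of
Hubička and Nešetřil on forbidden homomorphisms~\cite{HN19} rest on the
partite construction too. The proof below needs neither the
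characterisation nor amalgamation, and it writes down the Ramsey structure
in one step. Its only outside ingredient is the dual Ramsey theorem of
Graham and Rothschild~\cite{GR}, a statement about partitions of a finite
set.

Section~\ref{sec:prelim} fixes the terminology. Section~\ref{sec:expand}
defines the marks and contains all the work on trees. The theorem is stated
in Section~\ref{sec:main}, where we also say which ideas are borrowed, and
its proof is completed in Section~\ref{sec:constr}. Some comments close the
paper.

\section{Basic definitions}
\label{sec:prelim}

\subsection*{Relational structures}
A \emph{signature} is a possibly infinite set of relation symbols of
positive arities. Every structure~$A$ has a finite domain $\dom A$, and
substructures are always induced. A \emph{homomorphism} is a mapping that
preserves all relations; an \emph{embedding} is an injective homomorphism
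that also reflects them. An \emph{ordered} structure carries an additional
linear ordering~$\preceq$, which embeddings have to preserve. Mappings act
on tuples entry by entry, and $[n]=\{1,\dotsc,n\}$.

A structure~$C$ is \emph{covered} by a family of its substructures if each
element of~$C$, and each tuple of each relation of~$C$ other
than~$\preceq$, lies within a member of the family.

\subsection*{Ramsey classes}
The set of embeddings of~$A$ into~$B$ is denoted by $\binom BA$. We write
$C\to(B)^A_r$ if for every $\chi:\binom CA\to[r]$ there is $g\in\binom CB$
such that $\chi(g\circ e)$ is the same for all $e\in\binom BA$. A class has
the \emph{Ramsey property} if for all its members $A$, $B$ and all $r\ge1$
it has a member~$C$ with $C\to(B)^A_r$.

\subsection*{Rigid surjections}
A surjection $s$ between finite linearly ordered sets is \emph{rigid} if
the mapping $y\mapsto\min s^{-1}(y)$ is increasing. In other words, the
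values of~$s$ make their first appearances in increasing order. A
composition of rigid surjections is rigid. We use the dual Ramsey theorem
in the following standard form (see, e.g., \cite[Theorem~2.5]{Sol}).

\begin{thm}[Graham--Rothschild~\cite{GR}]
\label{thm:GR}
Let $P$, $Q$ be finite linearly ordered sets with $|P|\ge|Q|\ge1$ and let
$r\ge1$. There exists~$d$ with this property: for every $r$-colouring of
the rigid surjections $[d]\to Q$ there is a rigid surjection $s:[d]\to P$
such that $\rho\circ s$ has the same colour for all rigid surjections
$\rho:P\to Q$.
\end{thm}

\subsection*{Trees}
Let $F$ be a \sigst. Its \emph{incidence graph} $\Inc(F)$ is the bipartite
multigraph with the elements of~$F$ on one side, the pairs $(R,\bar x)$
with $\bar x\in R^F$ on the other, and an edge from $(R,\bar x)$ to each
entry of~$\bar x$. We call $F$ a \emph{$\sigma$-tree} if $\Inc(F)$ is a
tree; no tuple of a $\sigma$-tree has a repeated entry. The \emph{Gaifman
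graph} $\Gai(F)$ has vertex set $\dom F$, two distinct elements being
adjacent if some tuple of a relation of~$F$ contains both.

For a set~$\F$ of \sigst s, a \sigst\ is \emph{$\F$-free} if no member
of~$\F$ has a homomorphism to it. The $\F$-free structures form the class
$\Forbh(\F)$.

\subsection*{Attaching rooted structures}
A \emph{rooted} structure $(N,n)$ has a distinguished element~$n$. Given a
\sigst~$Z$, elements $z_1,\dotsc,z_\ell$ of~$Z$ (not necessarily distinct)
and rooted \sigst s $(N_1,n_1),\dotsc,(N_\ell,n_\ell)$, let
\[ Z\att{N_1,\dotsc,N_\ell} \]
be obtained from the disjoint union of all these structures by identifying
each~$n_j$ with~$z_j$. The roots and the points of attachment are left out
of the notation; the points stay the same when we replace the~$N_j$ by
other rooted structures. The \emph{join} $(M,m)\oplus(K,k)$ is the result
of attaching $(K,k)$ to~$M$ at~$m$.

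\section{The expanded class}
\label{sec:expand}

Fix a finite signature~$\sigma$ and a set~$\F$, possibly infinite, of
$\sigma$-trees. We write $F\in\F$ also when $F$ is only isomorphic to a
member of~$\F$. The definitions in this section are those of~\cite{Fon},
which follows Hubička and Nešetřil~\cite{HNuniv}.

\subsection*{Pieces of trees}
Suppose that $F\in\F$, that $m\in\dom F$, and that $\Gai(F)-m$ has at least
two components. If $D$ is one of them and $M$ is the substructure of~$F$
induced by $D\cup\{m\}$, then $(M,m)$ is a \emph{piece} of~$F$. Note that
$\Gai(M)$ is connected.

By a \emph{block} of~$F$ we mean a substructure induced by the entries of
one tuple of a non-unary relation of~$F$.

\begin{lem}
\label{lem:split}
Let $F\in\F$.
\begin{enumerate}
\item For each block~$Z$ of~$F$ we have $F=Z\att{N_1,\dotsc,N_\ell}$ for
some pieces $N_j$ of~$F$.
\item Each piece $(M,m)$ of~$F$ has the form $M=Z\att{N_1,\dotsc,N_\ell}$,
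where $Z$ is a block containing~$m$ and the $N_j$ are pieces of~$F$ not
containing~$m$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Since $\Inc(F)$ is connected and has no cycle, each component~$D$ of
$\Gai(F)-\dom Z$ has exactly one neighbour~$z$ in~$Z$. Then $D$ is a
component of $\Gai(F)-z$, and not the only one, because $Z$ has an element
other than~$z$. So $D\cup\{z\}$ induces a piece with root~$z$. Every tuple
of~$F$ lies within~$Z$ or within one of these pieces.

(2) Take a block~$Z$ that contains $m$ and another element of~$M$. Then $M$
consists of~$Z$ and those pieces from~(1) whose root is not~$m$.
\end{proof}

\subsection*{Equivalence of pieces}
Two rooted \sigst s are \emph{equivalent}, $(N,n)\approx(N',n')$, if for
every rooted \sigst\ $(K,k)$ we have
\[ (N,n)\oplus(K,k)\in\F \quad\iff\quad (N',n')\oplus(K,k)\in\F. \]

\begin{lem}
\label{lem:exchange}
Let $T=Z\att{N_1,\dotsc,N_\ell}$ and $T'=Z\att{N'_1,\dotsc,N'_\ell}$, where
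$(N_j,n_j)\approx(N'_j,n'_j)$ for all~$j$. Then $T\in\F$ if and only if
$T'\in\F$, and $(T,m)\approx(T',m)$ for every $m\in\dom Z$.
\end{lem}

\begin{proof}
For the first claim, replace the~$N_j$ one at a time; by the definition
of~$\approx$, no step affects membership in~$\F$. For the second, apply the
first with $(Z,m)\oplus(K,k)$ in place of~$Z$.
\end{proof}

\subsection*{Expansion}
The signature~$\tau$ has one unary symbol~$S_\M$ for each
$\approx$-class~$\M$ of pieces of members of~$\F$. The $\sigma$-reduct of a
\sutst~$A$ is denoted by~$A^\ast$.

\begin{defi}
A \sutst~$A$ is \emph{canonical} if $A^\ast$ is $\F$-free and, for
all~$\M$ and all $x\in\dom A$,
\begin{equation}
\label{eq:canon}
x\in S_\M^A \quad\iff\quad
\text{some piece $(M,m)\in\M$ has a homomorphism to $A^\ast$ with $m\mapsto x$.}
\end{equation}
The \emph{expanded class}~$\C$ for $\Forbh(\F)$ consists of all
substructures of canonical structures.
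\end{defi}

\subsection*{Unions of canonical structures}
The next lemma is all that we need to know about the expansion. It puts no
condition on how the covering substructures overlap.

\begin{lem}[Covering Lemma]
\label{lem:cover}
A \sutst~$C$ covered by canonical substructures is canonical.
\end{lem}

\begin{proof}
Each element of~$C$ lies in a canonical substructure, so $C$ satisfies the
left-to-right implication of~\eqref{eq:canon}. Call a piece $(N,n)$ of
class~$\N$ \emph{good} if $f(n)\in S^C_\N$ for every homomorphism
$f:N\to C^\ast$. We have to show that all pieces are good and that $C^\ast$
is $\F$-free. Both follow from one observation.

\smallskip\noindent\emph{Folding.}
Let $Z$ be a block or a one-element structure, let the $(N_j,n_j)$ be good
pieces, and let $f:Z\att{N_1,\dotsc,N_\ell}\to C^\ast$ be a homomorphism.
Then there are a canonical $B\subseteq C$, pieces
$(N_j',n_j')\approx(N_j,n_j)$ and a homomorphism
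$Z\att{N'_1,\dotsc,N'_\ell}\to B^\ast$ that agrees with~$f$ on~$Z$.

Indeed, as $C$ is covered, some canonical substructure~$B$ contains the
image of~$Z$. Let $\N_j$ be the class of $(N_j,n_j)$. This piece is good,
so $f(n_j)\in S^C_{\N_j}\cap\dom B=S^B_{\N_j}$. By~\eqref{eq:canon}
for~$B$, some piece $(N_j',n_j')\in\N_j$ has a homomorphism to~$B^\ast$
with $n_j'\mapsto f(n_j)$. Combine these homomorphisms with the restriction
of~$f$ to~$Z$.

\smallskip\noindent\emph{All pieces are good.}
We use induction on the number of elements. Let $(M,m)\in\M$ be a piece of
$F\in\F$ and let $f:M\to C^\ast$ be a homomorphism. Write
$M=Z\att{N_1,\dotsc,N_\ell}$ as in Lemma~\ref{lem:split}(2). The $N_j$ are
smaller than~$M$, hence good. Folding gives a homomorphism of
$M'=Z\att{N'_1,\dotsc,N'_\ell}$ to some~$B^\ast$, with $B$ canonical and
$m\mapsto f(m)$. By Lemma~\ref{lem:exchange}, $(M',m)\approx(M,m)$.

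Moreover, $(M',m)$ is a piece. To see this, let $K$ be the substructure
of~$F$ induced by $m$ and the elements outside~$M$. Then
$F=(M,m)\oplus(K,m)$, so $F'=(M',m)\oplus(K,m)$ is in~$\F$. The graph
$\Gai(M')-m$ is a non-empty clique with connected graphs attached to it.
It is therefore a component of $\Gai(F')-m$, and not the only one, since
$K$ has an element other than~$m$. Finally, $M'$ is an induced substructure
of~$F'$, because the unary relations holding at~$m$ in~$K$ already hold
there in~$Z$.

Thus $(M',m)\in\M$, and \eqref{eq:canon} for~$B$ gives
$f(m)\in S_\M^B\subseteq S_\M^C$.

\smallskip\noindent\emph{$C^\ast$ is $\F$-free.}
Suppose that some $F\in\F$ has a homomorphism to~$C^\ast$. If $F$ has a
block~$Z$, write $F=Z\att{N_1,\dotsc,N_\ell}$ by Lemma~\ref{lem:split}(1).
Otherwise $F$ has one element, and we take $Z=F$ and $\ell=0$. Folding
gives a homomorphism of $Z\att{N'_1,\dotsc,N'_\ell}$ to some~$B^\ast$ with
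$B$ canonical. But $Z\att{N'_1,\dotsc,N'_\ell}\in\F$ by
Lemma~\ref{lem:exchange}, a contradiction.
\end{proof}

\section{Main result}
\label{sec:main}

\subsection*{Orderings}
The \emph{ordered expanded class}~$\vec\C$ for $\Forbh(\F)$ is obtained by
equipping the members of~$\C$ with linear orderings in all possible ways.

\begin{thm}[Foniok~\cite{Fon}]
\label{thm:main}
For every finite relational signature~$\sigma$ and every set~$\F$ of finite
$\sigma$-trees, the ordered expanded class~$\vec\C$ for\/ $\Forbh(\F)$ has
the Ramsey property.
\end{thm}

\subsection*{Idea of proof}
Enlarging~$B$ only makes the arrow $C\to(B)^A_r$ stronger, so we may take
$B$ to be canonical. By the Covering Lemma it is then enough to find a
Ramsey structure covered by copies of~$B$, and the trees play no further
part. The elements of this structure will be words. A copy of~$B$ is given
by a list of all partial embeddings of~$B$ into itself, one for each
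position in the word. Passing to a copy of~$A$ within it amounts to
restricting these partial embeddings, and restriction is a rigid
surjection.

\subsection*{Sources of the method}
Lemma~\ref{lem:exchange} is a form of the subpiece lemma of~\cite{HNuniv},
and the replacement of subpieces inside a canonical structure already
occurs in the proof of the tuple trace criterion in~\cite[Section~4]{Fon}.
Here it is applied directly to the covering substructures, which removes
the need for the auxiliary structures built there.

Coding elements by words in order to apply the Graham--Rothschild theorem
is a known technique; see Prömel~\cite[Theorem~12.13]{Pro} for graphs. The
closest arguments to Section~\ref{sec:constr} are due to Mašulović and to
Hubička. Mašulović~\cite{Mas} treats uniform hypergraphs, indexing
positions by sets of vertices and proving rigidity essentially as we do; he
then reaches general signatures through products of categories and further
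reductions. Hubička~\cite[Theorem~5.1]{Hub} treats triangle-free graphs,
indexing positions by lexicographically ordered Katětov functions. Another
short proof of the theorem of~\cite{AH,NR77} derives it from a Ramsey
theorem for trees with a successor operation~\cite[Theorem~6.19]{BCD}. Our
variation is to index positions by partial embeddings. This deals at once
with all arities, repeated entries and infinitely many symbols.

\section{Word construction}
\label{sec:constr}

\begin{lem}
\label{lem:words}
Let $A$, $B$ be ordered structures of any relational signature and let
$r\ge1$. Then there is an ordered structure~$C$, covered by copies of~$B$,
such that $C\to(B)^A_r$.
\end{lem}

\begin{proof}
If $\binom BA$ is empty, take $C=B$. Otherwise assume that $\dom B=[n]$
with the natural ordering. For $X\in\{A,B\}$, let $P_X$ be the set of all
mappings $p:\dom X\to\{0,1,\dotsc,n\}$ that embed the substructure of~$X$
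induced by $\{x\colon p(x)\ne0\}$ into~$B$. These are the partial
embeddings of~$X$ into~$B$, with $0$ standing for ``undefined''.
Order~$P_X$ lexicographically: $p<q$ if $p(x)<q(x)$ for the least~$x$ at
which $p$ and $q$ differ.

\smallskip\noindent\emph{Restriction is rigid.}
For $e\in\binom BA$ define $\rho_e:P_B\to P_A$ by $\rho_e(p)=p\circ e$.
Each $q\in P_A$ has a least preimage under~$\rho_e$, namely the mapping
that sends $e(a)$ to $q(a)$ for $a\in\dom A$ and is $0$ elsewhere. Since
$e$ is increasing, this preimage increases with~$q$. So $\rho_e$ is a rigid
surjection.

\smallskip\noindent\emph{The structure $C$.}
Let $d$ be given by Theorem~\ref{thm:GR} for $P_B$, $P_A$ and~$r$. A
mapping $s:[d]\to P_X$, written $i\mapsto s_i$, assigns to each
$x\in\dom X$ the word
\[ \hat s(x)=\bigl(s_1(x),\dotsc,s_d(x)\bigr)\in\{0,1,\dotsc,n\}^d . \]
With $s$ ranging over all rigid surjections $[d]\to P_B$, put
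\[ \dom C=\bigcup_s\hat s[\dom B],\qquad
   R^C=\bigcup_s\hat s[R^B]\quad\text{for each symbol $R$ other than $\preceq$}, \]
and order $\dom C$ lexicographically. We claim that each such~$\hat s$ is
an embedding of~$B$ into~$C$. It will follow that $C$ is covered by copies
of~$B$.

Let $x<y$ in~$B$, and let $p$ be the least member of~$P_B$ with
$(p(x),p(y))\ne(0,0)$. The mapping that fixes~$y$ and is $0$ elsewhere
meets this condition, and it precedes every member of~$P_B$ that is
non-zero at~$x$. Hence $p(x)=0<p(y)$. As $s$ is rigid, the first~$i$ with
$(s_i(x),s_i(y))\ne(0,0)$ has $s_i=p$. Therefore $\hat s(x)\prec\hat s(y)$,
and $\hat s$ is strictly increasing.

By definition, $\hat s$ preserves each~$R$. Conversely, suppose that
$\hat s(\bar x)\in R^C$. Then $\hat s(\bar x)=\hat t(\bar y)$ for some
rigid surjection $t:[d]\to P_B$ and some $\bar y\in R^B$. Choose~$i$ such
that $t_i$ is the identity of~$B$. Comparing the $i$th letters, we get
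$s_i(\bar x)=\bar y\in R^B$. No entry of~$\bar y$ is~$0$ and $s_i$ is a
partial embedding, so $\bar x\in R^B$. This proves the claim.

\smallskip\noindent\emph{Colouring.}
Let $\chi:\binom CA\to[r]$. Give a rigid surjection $u:[d]\to P_A$ the
colour $\chi(\hat u)$ if $\hat u\in\binom CA$, and the colour~$1$
otherwise. By the choice of~$d$, there is a rigid surjection $s:[d]\to P_B$
such that $\rho_e\circ s$ has the same colour for all $e\in\binom BA$. But
\[ \widehat{\rho_e\circ s}=\hat s\circ e\in\tbinom CA, \]
so this colour is $\chi(\hat s\circ e)$. Thus $\hat s$ is a monochromatic
copy of~$B$.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:main}}
Let $A,B\in\vec\C$ and $r\ge1$. Apart from its ordering, $B$ is a
substructure of a canonical structure~$\tilde B$. Extend $\preceq^B$ to a
linear ordering of~$\tilde B$. Lemma~\ref{lem:words} provides an ordered
\sutst~$C$, covered by copies of~$\tilde B$, with $C\to(\tilde B)^A_r$. By
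Lemma~\ref{lem:cover} the $(\sigma\cup\tau)$-reduct of~$C$ is canonical, so
$C\in\vec\C$. A monochromatic copy of~$\tilde B$ contains a monochromatic
copy of~$B$, so $C\to(B)^A_r$.
\qed

\section{Final comments}
\label{sec:final}

\subsection*{Starting from the unrestricted theorem}
The proof in~\cite{Fon} takes the theorem of~\cite{AH,NR77}, which is the
case $\F=\emptyset$, as given. A reader who does the same can replace the
word construction by a standard pruning step. Take any ordered~$C_0$ with
$C_0\to(B)^A_r$ and discard all elements and tuples that lie in no copy
of~$B$, keeping the ordering. Every copy of~$B$ survives, so the arrow
still holds and Lemma~\ref{lem:words} follows. (An infinite~$\tau$ does no
harm: if $A$ embeds into~$B$, then unary symbols that agree on~$B$ can be
treated as one, and finitely many remain.) In a similar spirit, the partite
lemma is deduced from the unrestricted theorem by means of unary marks
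in~\cite{BCR}.

\subsection*{Amalgamation}
The free amalgamation property of~$\C$, proved in~\cite{Fon}, also follows
from Lemma~\ref{lem:cover}. Given $B_1,B_2\in\C$ that meet in a common
substructure~$A$, extend them to canonical structures that still meet only
in~$A$. The union of the two extensions is covered by them, so it is
canonical, and it contains the free amalgam of $B_1$ and~$B_2$ over~$A$.

\subsection*{Limits of the method}
The Covering Lemma depends on the forbidden structures being trees. Let
$\F$ consist of the directed $3$-cycle. There are no pieces, so canonical
means $\F$-free, and the cycle is covered by its three arcs. The present
argument therefore does not replace the partite construction in the results
of~\cite{HN19} on forbidden structures with cycles.

\end{document}
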